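\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theoIntro}{Theorem}
\newtheorem{coroIntro}[theoIntro]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\KC}{K_{\C}}
\newcommand{\Chol}{\mathcal{C}_{\mathrm{hol}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}

\title[Holomorphic coadjoint orbits: short proofs]{Symplectic structure and
projection of holomorphic coadjoint orbits: short proofs of Deltour's theorems}
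\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Two questions about a holomorphic coadjoint orbit are considered here: what it
is as a symplectic manifold, and which inequalities describe its projection.
Deltour answered both in his thesis \cite{D1}, deducing the second answer from
the first. This paper gives a short and complete proof of each.

\medskip

Let $G$ be a connected noncompact real semisimple Lie group with finite centre,
$\g=\kk\oplus\p$ a Cartan decomposition, and $K$ the corresponding maximal
compact subgroup. Suppose that $G/K$ is Hermitian, and fix $z_0$ in the centre
of $\kk$ with $\ad(z_0)^2=-\mathrm{id}$ on $\p$. With $\kappa$ the Killing
form, $\Omega_\p(A,A')=\kappa(A,[z_0,A'])$ is a $K$-invariant symplectic form
on $\p$.

McDuff \cite{McD} proved that $G/K$ is symplectomorphic to $(\p,\Omega_\p)$,
and Di~Scala and Loi \cite{DL} later found an explicit map. The space $G/K$ is
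one of the holomorphic orbits $G\cdot\Lambda$, whose definition is recalled
below. Paradan \cite{P1} showed by quantization that such an orbit has the same
moment polyhedron as $K\cdot\Lambda\times\p$, and conjectured that the two
spaces are symplectomorphic.

\medskip

Section \ref{sec:sympl} proves this conjecture, which is the main theorem of
\cite[Chapter 4]{D1} and of \cite{D2}. Orbits carry their
Kirillov--Kostant--Souriau forms. We write $\Phi_{G\cdot\Lambda}$ for the
projection $G\cdot\Lambda\to\kk^*$ and $\Phi_{K\cdot\Lambda\times\p}$ for the
standard moment map of the product. The symbol $\Delta_K$ denotes the
intersection of the moment image with the Weyl chamber.

\begin{theoIntro}[Deltour]\label{th:1}
Let $\Lambda\in\kk^*$ be such that $G\cdot\Lambda$ is holomorphic. There is a
$K$-equivariant symplectomorphism
\[
F:(K\cdot\Lambda\times\p,\ \Omega_{K\cdot\Lambda}\oplus\Omega_\p)
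\longrightarrow(G\cdot\Lambda,\ \Omega_{G\cdot\Lambda})
\]
with $F(\xi,0)=\xi$ for all $\xi\in K\cdot\Lambda$. It satisfies
$\Phi_{G\cdot\Lambda}\circ F=\Phi_{K\cdot\Lambda\times\p}$.
\end{theoIntro}

\begin{coroIntro}\label{cor:2}
One has $\Delta_K(G\cdot\Lambda)=\Delta_K(K\cdot\Lambda\times\p)$.
\end{coroIntro}

The only earlier proof that I know is Deltour's. It composes three Moser
isotopies. The first gives McDuff's theorem, the second multiplies the form on
$\p$ by a large constant, and the third follows a segment of $2$-forms. The
delicate point is the nondegeneracy of that segment, which rests on a spectral
estimate.

Here a single isotopy is enough. It runs through the orbits
$G\cdot(\Lambda+cz_0)$, for $0\leqslant c<\infty$. \emph{Their forms are
symplectic because they are coadjoint orbits}, so no nondegeneracy estimate is
needed. After a dilation of $\p$, the family extends smoothly to $c=\infty$,
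where it is the product form. McDuff's theorem for $G/K$ comes out as a special
case.

Three ingredients are taken from \cite{D1}: dilating $\p$, which is done there
for $G/K$; controlling a Moser flow by proper moment maps, following Karshon
and Tolman \cite{KT}; and the pairing used in \eqref{eq:proper}. The limit
$c\to\infty$ is a form of the weak coupling limit \cite{GLS}. It is also the
classical counterpart of the contraction of the holomorphic discrete series to
the Heisenberg group (see \cite[Section 6]{Ca} for $SU(1,1)$).

\medskip

Section \ref{sec:eq} obtains the equations of the polyhedron, the final result
of \cite[Chapter 7]{D1} (see also \cite{D3}). They are indexed by a finite set
$\mathcal P_0(\p^-)$ of Ressayre's well covering pairs \cite{Re}, described in
Definition \ref{def:pairs} and Remark \ref{rem:compact}.

\begin{theoIntro}[Deltour]\label{th:3}
Suppose that $G$ is simple, and let $\Lambda\in\Chol$. An element
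$\xi\in\tor_+$ lies in $\Delta_K(G\cdot\Lambda)$ if and only if
\[
(w\lambda,\xi)\leqslant(w_0w'\lambda,\Lambda)
\quad\text{for all }(C(w,w'),\lambda)\in\mathcal P_0(\p^-).
\]
\end{theoIntro}

In \cite{D1}, $\Lambda$ is assumed rational. The proof there passes through
multiplicities of representations, Ressayre's theorems on ample cones, and a
computation in Schubert calculus. Paradan \cite{P2} has since proved a general
K\"ahler version of Ressayre's theorem, using the Kirwan--Ness stratification
and the convexity theorems. None of these results is used below.

As in \cite{Ki,Ne,P2}, the pairs are produced at a minimum of the norm of a
moment map. Proposition \ref{prop:sep} is the only consequence of the
stratification that is needed, and it is proved directly, by examining one
fibre of a proper map. Its first step is an inequality going back to Kirwan
\cite{Ki}, and its second is a Hessian argument close to that of Vergne and
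Walter \cite{VW}. Convexity then follows, and a connectedness argument discards
the inadmissible pairs. The multiplicity description, the cohomological test
for pairs and the examples in \cite{D1} are not needed, and are not reproved.

\section*{Notations}

The invariant form $(X,Y)=-\kappa(X,Y)$ identifies $\g^*$ with $\g$ and $\kk^*$
with $\kk$. Then
\[
\Omega_{G\cdot\Lambda}|_\xi([X,\xi],[Y,\xi])=(\xi,[X,Y]),
\qquad \Omega_\p(A,A')=(z_0,[A,A']).
\]
We give $\g$ the inner product equal to $-\kappa$ on $\kk$ and to $\kappa$ on
$\p$, with $\kk\perp\p$. Its norm is $\|\cdot\|$. For $Z\in\p$ the operator
$\ad Z$ is symmetric for this inner product, and $(k,Z)\mapsto e^Zk$ is a
diffeomorphism $K\times\p\to G$ \cite[Chapter VI]{Kn}.

Fix a maximal torus $T$ of $K$, with Lie algebra $\tor\simeq\tor^*$, a closed
Weyl chamber $\tor_+$, and Weyl group $W$ with longest element $w_0$. A vector
$v$ has weight $\chi$ if $H\cdot v=i\chi(H)v$ for $H\in\tor$. Let $\p^\pm$ be
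the $\pm i$-eigenspaces of $\ad z_0$ in $\p_\C$. The holomorphic chamber is
\[
\Chol=\{\Lambda\in\tor_+\,;\ \beta(\Lambda)>0
\text{ for every weight $\beta$ of }\p^+\},
\]
and an orbit is \emph{holomorphic} if it meets $\Chol$. This chamber is a
convex cone containing $z_0$, and $\ad\zeta$ is invertible on $\p$ for every
$\zeta\in K\cdot\Chol$.

For $X\in\kk$ acting on a manifold $M$, put $X_M(m)=\frac{d}{dt}|_0\,e^{tX}m$.
Moment maps satisfy $d(\Phi,X)=\imath(X_M)\Omega$. In particular,
\[
\Phi_{K\cdot\Lambda\times\p}(\xi,Z)=\xi+\Phi_\p(Z),
\qquad\Phi_\p(Z)=\tfrac12\ad(Z)^2z_0 .
\]

\section{Symplectic structure of holomorphic orbits}\label{sec:sympl}

We first write the form of an orbit in Cartan coordinates. We then let the orbit
move to infinity in the direction $z_0$, and apply Moser's argument \cite{Mo}
to the resulting family.

\subsection{The form of an orbit in Cartan coordinates}

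\begin{lemm}\label{lem:cartan}
Let $\zeta\in\Chol$. Then $G\cdot\zeta\cap\kk=K\cdot\zeta$, and
$\Gamma(\xi,Z)=e^Z\cdot\xi$ is a $K$-equivariant diffeomorphism from
$K\cdot\zeta\times\p$ onto $G\cdot\zeta$. Moreover,
\[
\Gamma^*\Omega_{G\cdot\zeta}=\Omega_{K\cdot\zeta}+d\alpha,
\qquad
\alpha=\sum_{n\geqslant0}\frac{\bigl(\xi,\ad(Z)^{2n+1}dZ\bigr)}{(2n+2)!}.
\]
\end{lemm}

\begin{proof}
Suppose that $e^Zk\cdot\zeta\in\kk$. Its $\p$-component
$\sinh(\ad Z)(k\cdot\zeta)$ is then zero. As $\ad Z$ is symmetric, this gives
$[Z,k\cdot\zeta]=0$, hence $Z=0$. Thus $G\cdot\zeta\cap\kk=K\cdot\zeta$ and the
stabilizer of $\zeta$ lies in $K$. The diffeomorphism $K\times\p\to G$
therefore descends to $\Gamma$.

By the Maurer--Cartan equation, the pull-back of $\Omega_{G\cdot\zeta}$ to $G$
is $-d(\zeta,g^{-1}dg)$. For $g=e^Zk$ and $\xi=k\cdot\zeta$, this equals
\[
-d(\zeta,k^{-1}dk)-d(\xi,e^{-Z}de^Z).
\]
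The first term is the pull-back of $\Omega_{K\cdot\zeta}$. In the second,
$e^{-Z}de^Z=\sum_{j\geqslant0}\frac{(-\ad Z)^j}{(j+1)!}\,dZ$. The terms with
$j$ even take values in $\p$ and pair to zero with $\xi$. Hence
$-(\xi,e^{-Z}de^Z)=\alpha$.
\end{proof}

\subsection{A path of orbits ending at the product}

By the first assertion of Lemma \ref{lem:cartan}, we may assume in
Theorem \ref{th:1} that $\Lambda\in\Chol$. Put $M=K\cdot\Lambda\times\p$. For
$s\in[0,1]$ and $(\xi,Z)\in M$, let $\xi_s=s\xi+(1-s)z_0$, an element of
$K\cdot\Chol$, and define
\begin{align*}
\alpha_s&=\sum_{n\geqslant0}\frac{s^n}{(2n+2)!}
   \bigl(\xi_s,\ad(Z)^{2n+1}dZ\bigr),
&\Omega_s&=\Omega_{K\cdot\Lambda}+d\alpha_s,\\
\Phi_s&=\xi+\sum_{n\geqslant0}\frac{s^n}{(2n+2)!}\ad(Z)^{2n+2}\xi_s .
\end{align*}
These series are entire, so all three objects are smooth on $[0,1]\times M$.
The forms $\alpha_s$ are $K$-invariant and vanish at the points where $Z=0$.

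\begin{lemm}\label{lem:path}
The forms $\Omega_s$ are symplectic, with moment maps $\Phi_s$. At the two ends,
\[
(\Omega_0,\Phi_0)=(\Omega_{K\cdot\Lambda}\oplus\Omega_\p,\
\Phi_{K\cdot\Lambda\times\p}),
\qquad
(\Omega_1,\Phi_1)=\Gamma^*(\Omega_{G\cdot\Lambda},\ \Phi_{G\cdot\Lambda}).
\]
The map $(s,m)\mapsto\Phi_s(m)$ is proper on $[0,1]\times M$.
\end{lemm}

\begin{proof}
We have $\alpha_0=\frac12(z_0,[Z,dZ])$, so $d\alpha_0=\Omega_\p$. For $s>0$,
let $\zeta=\Lambda+(s^{-1}-1)z_0\in\Chol$ and consider the diffeomorphism
\[
M\longrightarrow K\cdot\zeta\times\p,\qquad
(\xi,Z)\longmapsto(\xi_s/s,\ \sqrt s\,Z).
\]
On the first factor it is a translation by a central element of $\kk$, so it
pulls $\Omega_{K\cdot\zeta}$ back to $\Omega_{K\cdot\Lambda}$. It pulls
$\alpha$ back to $\alpha_s$. By Lemma \ref{lem:cartan}, $\Omega_s$ is thus the
pull-back of $\Omega_{G\cdot\zeta}$ by a diffeomorphism, and is symplectic.
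For $s=1$ this diffeomorphism is $\Gamma$.

Since $dZ(X_M)=-\ad(Z)X$ for $X\in\kk$, we have
\begin{equation}\label{eq:moment}
(\Phi_s,X)=(\xi,X)-\alpha_s(X_M).
\end{equation}
By invariance of $\alpha_s$ and Cartan's formula,
$d(\Phi_s,X)=\imath(X_M)\Omega_s$. The formula for $\Phi_0$ is immediate, and
$\Phi_1=\cosh(\ad Z)\xi$ is the $\kk$-component of $e^Z\cdot\xi$.

Finally, $\ad Z$ is symmetric, so
\begin{equation}\label{eq:proper}
(\Phi_s-\xi,\xi_s)
=\sum_{n\geqslant0}\frac{s^n}{(2n+2)!}\|\ad(Z)^{n+1}\xi_s\|^2
\geqslant\tfrac12\|[\xi_s,Z]\|^2 .
\end{equation}
The elements $\xi_s$ range over a compact set on which $\ad\xi_s|_\p$ is
invertible. The right side is therefore at least $c\|Z\|^2$, for a constant
$c>0$. As $\xi$ and $\xi_s$ are bounded, a bound on $\Phi_s$ gives a bound on
$Z$.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}}

Define a $K$-invariant time-dependent vector field $V_s$ on $M$ by
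$\imath(V_s)\Omega_s=-\dot\alpha_s$, where the dot is $\partial/\partial s$.
Along an integral curve $m_s$, equation \eqref{eq:moment} gives
\[
\frac{d}{ds}\bigl(\Phi_s(m_s),X\bigr)
=-\dot\alpha_s(X_M)+\Omega_s(X_M,V_s)=0\qquad(X\in\kk).
\]
So $\Phi_s(m_s)$ is constant and, by properness, the curve stays in a compact
set. Every integral curve, from any initial time, is therefore defined on all
of $[0,1]$. We obtain $K$-equivariant diffeomorphisms $\rho_s$ of $M$ with
$\rho_0=\mathrm{id}$, $\Phi_s\circ\rho_s=\Phi_0$ and
\[
\frac{d}{ds}\rho_s^*\Omega_s
=\rho_s^*\,d\bigl(\imath(V_s)\Omega_s+\dot\alpha_s\bigr)=0 .
\]
They fix $K\cdot\Lambda\times\{0\}$ pointwise, because $\dot\alpha_s$ vanishes
there. By Lemma \ref{lem:path}, $F=\Gamma\circ\rho_1$ has all the required
properties. Corollary \ref{cor:2} follows at once.\qed

\section{Equations of the moment polyhedron}\label{sec:eq}

Corollary \ref{cor:2} reduces Theorem \ref{th:3} to a statement about a compact
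orbit and a linear representation. We prove that statement in the generality of
\cite[Chapter 5]{D1}.

In this section $K$ is any compact connected Lie group, with an invariant inner
product $(\cdot,\cdot)$ on $\kk$. Let $(E,h)$ be a unitary representation of
$K$, with moment map given by $(\Phi_E(v),X)=\frac12h(iX\cdot v,v)$. We assume:
\begin{equation}\label{eq:hyp}
\text{$\Phi_E$ is proper, and the weights of $E$ span $\tor$.}
\end{equation}
The second condition holds when the representation has finite kernel.

\subsection{Well covering pairs}

Let $B\subset\KC$ be the Borel subgroup attached to $\tor_+$, and put
$Y=\KC/B\times\KC/B\times E$. For $\mu,\nu\in\tor_+$, define a proper
equivariant map $\Psi_{\mu,\nu}:Y\to\kk$ by
\[
\Psi_{\mu,\nu}(kB,k'B,v)=k\cdot\mu+k'\cdot\nu-\Phi_E(v)\qquad(k,k'\in K).
\]
The function $\delta(\mu,\nu)=\min_Y\|\Psi_{\mu,\nu}\|$ is Lipschitz, so
\[
\Pi=\{(\mu,\nu)\in\tor_+^2\,;\ \delta(\mu,\nu)=0\}
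\]
is closed. For $\xi,\Lambda\in\tor_+$ we have $-\Lambda\in K\cdot(-w_0\Lambda)$,
and therefore
\begin{equation}\label{eq:slice}
\xi\in\Delta_K(K\cdot\Lambda\times E)\iff(\xi,-w_0\Lambda)\in\Pi .
\end{equation}
When $\mu$ and $\nu$ are regular, we give $Y$ the product of the standard
K\"ahler metrics of $K\cdot\mu$, $K\cdot\nu$ and $E$. This metric is
$K$-invariant, and the moment map property reads
\begin{equation}\label{eq:grad}
\grad(\Psi_{\mu,\nu},X)(y)=(-iX)\cdot y\qquad(X\in\kk,\ y\in Y).
\end{equation}

Let $\lambda\in\tor_+\setminus\{0\}$, not necessarily rational, and let
$K^\lambda$ be its centralizer. On a complex vector space where $\lambda$ acts,
the superscripts $<0$, $0$, $\geqslant0$ denote the corresponding sums of
eigenspaces of $-i\lambda$. Let $P$ be the parabolic subgroup with Lie algebra
$\kk_\C^{\geqslant0}$. It contains $B$ and $K^\lambda$, and $\KC=KP$. For
$w,w'\in W$, put
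\begin{align*}
C=C(w,w')&=K^\lambda w^{-1}B/B\times K^\lambda w'^{-1}B/B\times E^0,\\
C^+&=Pw^{-1}B/B\times Pw'^{-1}B/B\times E^{\geqslant0}.
\end{align*}
By the Bruhat decomposition, the sets $C(w,w')$ are the components of the fixed
locus of $\lambda$ in $Y$. The smooth locally closed subvariety $C^+$ consists
of the points $y$ such that $\exp(it\lambda)y$ tends to a point of $C$ as
$t\to+\infty$. For $y\in C$ we have $T_yC^+=(T_yY)^{\geqslant0}$.

Let $D$ be the closure of $C^+$, and consider
\[
\eta:\KC\times_PD\longrightarrow Y,\qquad[g,x]\longmapsto gx .
\]
This map is proper, since its source is closed in $\KC/P\times Y$. Its image is
$K\cdot D$. To the pair $(C,\lambda)$ we attach the linear form
\[
\ell(\mu,\nu)=(w\lambda,\mu)+(w'\lambda,\nu).
\]

\begin{defi}\label{def:pairs}
The pair $(C,\lambda)$ is \emph{well covering} if there is a $P$-stable Zariski
open set $\mathcal U\subset C^+$, meeting $C$, such that $\eta$ maps
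$\KC\times_P\mathcal U$ isomorphically onto an open subset of $Y$.

Let $L_\lambda\subset\tor$ be the span of the weights of $E$ that vanish on
$\lambda$. We call $\lambda$ \emph{admissible} if $L_\lambda=\lambda^\perp$.

We denote by $\mathcal P_0(E)$ the set of well covering pairs in which
$\lambda$ is admissible and is an indivisible one-parameter subgroup.
\end{defi}

Weights are integral, so an admissible $\lambda$ is a positive multiple of an
indivisible one-parameter subgroup. Such a rescaling changes neither $C$, $C^+$,
$P$ nor the sign of $\ell$. The set $\mathcal P_0(E)$ is finite.

\begin{rema}\label{rem:compact}
In \cite{D1} the pairs are taken in
$\KC/B\times\KC/B\times\mathbb P(E\oplus\C)$, and are written
$(C(w,w',0),\lambda)$. That variety contains $Y$ as a $\KC$-stable open set.
The irreducible varieties $C(w,w',0)$ and $C(w,w',0)^+$ meet $Y$ in the dense
open subsets $C$ and $C^+$. The two notions of well covering pair thus agree,
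and $\mathcal P_0(E)$ is the set so named in \cite{D1}.
\end{rema}

\begin{theo}\label{th:cone}
Under hypothesis \eqref{eq:hyp}, $\Pi$ is the set of $(\mu,\nu)\in\tor_+^2$
such that $\ell(\mu,\nu)\leqslant0$ for every pair in $\mathcal P_0(E)$.
\end{theo}

\subsection{Inequalities given by well covering pairs}

\begin{lemm}\label{lem:nec}
For every pair $(C,\lambda)$ and all $\mu,\nu\in\tor_+$, the function
$(\Psi_{\mu,\nu},\lambda)$ equals $\ell(\mu,\nu)$ on $C$ and is at least
$\ell(\mu,\nu)$ on $D$. If the pair is well covering, then $\ell\leqslant0$ on
$\Pi$.
\end{lemm}

\begin{proof}
The value on $C$ is read from the definitions. For regular $\mu,\nu$, equation
\eqref{eq:grad} shows that the function is nonincreasing along
$t\mapsto\exp(it\lambda)y$. This gives the bound on $C^+$. By continuity it
holds on $D$, and for all $\mu,\nu$.

If the pair is well covering, the image $K\cdot D$ of $\eta$ is closed and
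dense, so it is $Y$. For $(\mu,\nu)\in\Pi$, the map $\Psi_{\mu,\nu}$ then has a
zero in $D$, whence $0\geqslant\ell(\mu,\nu)$.
\end{proof}

\subsection{The pair attached to a minimum}

\begin{prop}\label{prop:sep}
Let $\mu,\nu\in\tor_+$ be regular, with $\delta(\mu,\nu)>0$. There are a well
covering pair $(C,\lambda)$ and a point $y\in C$ such that
\[
\Psi_{\mu,\nu}(y)=\lambda,\qquad\|\lambda\|=\delta(\mu,\nu),\qquad
\ell(\mu,\nu)=\|\lambda\|^2>0 .
\]
\end{prop}

\begin{proof}
Write $\Psi=\Psi_{\mu,\nu}$. Choose a minimum point $y$ of $\|\Psi\|$ with
$\lambda:=\Psi(y)\in\tor_+$. The identity
\begin{equation}\label{eq:square}
\tfrac12\|\Psi\|^2
=\tfrac12\|\Psi-\lambda\|^2+(\Psi,\lambda)-\tfrac12\|\lambda\|^2
\end{equation}
shows that $y$ is a critical point of $(\Psi,\lambda)$. By \eqref{eq:grad}, $y$
is fixed by $\lambda$, so it lies in some $C=C(w,w')$. Lemma \ref{lem:nec}
gives $\ell(\mu,\nu)=\|\lambda\|^2$. It remains to show that $(C,\lambda)$ is
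well covering.

\smallskip
\noindent\emph{Step 1: the fibre $\eta^{-1}(y)$ is the single point $[e,y]$.}
Suppose that $g^{-1}y\in D$, and write $g=kp$ with $k\in K$ and $p\in P$. Then
$k^{-1}y\in D$, and Lemma \ref{lem:nec} gives
$(k^{-1}\cdot\lambda,\lambda)\geqslant\|\lambda\|^2$. By the equality case of
the Cauchy--Schwarz inequality, $k\in K^\lambda$. Hence $g\in P$.

\smallskip
\noindent\emph{Step 2: $d\eta$ is bijective at $[e,y]$.}
The set $C^+$ is open in $D$, and $T_yC^+=(T_yY)^{\geqslant0}$. So we must show
that
\[
\kk_\C^{<0}\longrightarrow(T_yY)^{<0},\qquad X\longmapsto X\cdot y,
\]
is bijective. If $X\cdot y=0$, then $\exp(tX)$ fixes $y$, so it lies in $P$ for
all $t$ by Step 1. Thus $X=0$.

Now let $u\in(T_yY)^{<0}$ be orthogonal to the image. The operator $-i\lambda$
is Hermitian on $T_yY$, so $u$ is also orthogonal to
$\kk_\C^{\geqslant0}\cdot y\subset(T_yY)^{\geqslant0}$. It is therefore
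orthogonal to $\kk_\C\cdot y$, and \eqref{eq:grad} gives $d\Psi_y(u)=0$. By
\eqref{eq:square} and \eqref{eq:grad}, the Hessian of $\frac12\|\Psi\|^2$ at
$y$ takes the value $\langle-i\lambda\cdot u,u\rangle$ on $u$. This is negative
unless $u=0$. Since $y$ is a minimum, $u=0$.

\smallskip
\noindent\emph{Step 3: conclusion.}
Let $R\subset\KC\times_PD$ be the complement of the set of points of
$\KC\times_PC^+$ where $d\eta$ is bijective. It is Zariski closed and
$\KC$-stable. As $\eta$ is proper, $U=Y\setminus\eta(R)$ is a $\KC$-stable
Zariski open set. It contains $y$ by Steps 1 and 2, and it is connected because
$Y$ is irreducible. Over $U$ the map $\eta$ is proper and \'etale, hence a
finite covering. By Step 1 it has one sheet, so it is an isomorphism. The set
$\mathcal U=U\cap C^+$, which contains $y$, satisfies
Definition \ref{def:pairs}.
\end{proof}

Let $\Sigma\subset\tor^2$ be the union of the subspaces
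$\{(\mu,\nu)\,;\ w_1\mu+w_2\nu\in L\}$. Here $w_1,w_2\in W$, and $L$ is any
subspace of codimension at least $2$ in $\tor$ spanned by a (possibly empty) set
of weights of $E$. Thus $\Sigma$ is a finite union of subspaces of codimension
at least $2$. If $\Sigma$ is empty, the distance to it is $+\infty$.

\begin{lemm}\label{lem:adm}
If the element $\lambda$ of Proposition \ref{prop:sep} is not admissible, then
$\dist((\mu,\nu),\Sigma)\leqslant\delta(\mu,\nu)$.
\end{lemm}

\begin{proof}
Write $y=(kw^{-1}B,k'w'^{-1}B,v)$, with $k,k'\in K^\lambda$ and $v\in E^0$. The
equation $\Psi_{\mu,\nu}(y)=\lambda$ becomes
\[
k\cdot(w^{-1}\mu-\lambda)+k'\cdot w'^{-1}\nu=\Phi_E(v).
\]
Let $\pi$ be the orthogonal projection of $\kk$ onto
$\{X\in\kk\,;\ X\cdot E^0=0\}$. It kills $\Phi_E(v)$ and commutes with
$K^\lambda$. In particular it preserves $\tor=\kk^T$, and its kernel in $\tor$
is $L_\lambda$.

Applying $\pi$, we see that the elements $\pi(w^{-1}\mu-\lambda)$ and
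$-\pi(w'^{-1}\nu)$ of $\tor$ are conjugate under $K^\lambda$. They are then
conjugate under an element $\sigma$ of the Weyl group of $K^\lambda$, so
\[
w^{-1}(\mu-w\lambda)+\sigma w'^{-1}\nu\in L_\lambda .
\]
As $\lambda$ is not admissible, $L_\lambda$ has codimension at least $2$. Hence
$(\mu-w\lambda,\nu)\in\Sigma$, and $\|w\lambda\|=\delta(\mu,\nu)$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:cone} and \ref{th:3}}

\begin{proof}[Proof of Theorem \ref{th:cone}]
Let $Q$ be the subset of $\tor_+^2$ where $\ell\leqslant0$ for all well covering
pairs, and let $Q_0$ be defined likewise by the pairs in $\mathcal P_0(E)$.
These are closed convex cones, and $\Pi\subset Q\subset Q_0$ by
Lemma \ref{lem:nec}.

\smallskip
\noindent\emph{Step 1: $\Pi$ is a convex cone with nonempty interior.}
Let $\mu\in\tor_+$ be regular. Evaluating at $(B,w_0B,0)$ shows that
$(\mu,-w_0\mu)\in\Pi$. So the convex set $Q$ has a regular point, and its
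regular points are dense in it. They belong to $\Pi$ by
Proposition \ref{prop:sep}. As $\Pi$ is closed, $\Pi=Q$.

If $v\in E$ has weight $\chi$, then $\Phi_E(v)$ is fixed by $T$, so
$\Phi_E(v)=-\frac12h(v,v)\chi$. Evaluating at $(B,w_0B,v)$ shows that
$(\mu-\varepsilon\chi,-w_0\mu)\in\Pi$ for small $\varepsilon\geqslant0$. By
\eqref{eq:hyp} these points span $\tor^2$, so $\Pi$ has nonempty interior.

\smallskip
\noindent\emph{Step 2: $Q_0\subset\Pi$.}
Let $O=\operatorname{int}(Q_0)\setminus\Sigma$. This set consists of regular
points, is dense in $Q_0$, and meets $\Pi$ by Step 1. It is connected, being an
open convex set minus finitely many subspaces of codimension at least $2$.

At a point of $O$ where $\delta>0$, Proposition \ref{prop:sep} gives a well
covering pair with $\ell>0$. The point lies in $Q_0$, so $\lambda$ is not
admissible, and Lemma \ref{lem:adm} applies. Thus $O$ is the disjoint union of
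the two relatively closed sets
\[
\{\delta=0\}\qquad\text{and}\qquad\{\delta\geqslant\dist(\cdot,\Sigma)\}.
\]
The first is not empty, so it is all of $O$. Taking closures gives
$Q_0\subset\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Take for $E$ the space $\p$ with complex structure $-\ad z_0$ and with
$\operatorname{Re}h=\kappa$. It is isomorphic to $\p^-$, and
\[
(\Phi_E(Z),X)=\tfrac12\kappa([X,Z],[z_0,Z])=(\Phi_\p(Z),X).
\]
This map is proper, since $(\Phi_\p(Z),z_0)=\frac12\|Z\|^2$. The kernel of the
action of $\kk$ on $\p$ is a proper ideal of the simple algebra $\g$, so it is
zero. Hence \eqref{eq:hyp} holds.

By Corollary \ref{cor:2}, equivalence \eqref{eq:slice} and
Theorem \ref{th:cone}, an element $\xi\in\tor_+$ lies in
$\Delta_K(G\cdot\Lambda)$ exactly when
\[
\ell(\xi,-w_0\Lambda)=(w\lambda,\xi)-(w_0w'\lambda,\Lambda)\leqslant0
\]
for every pair in $\mathcal P_0(\p^-)$.
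\end{proof}

\bigskip
\begin{center}\textbf{ABSTRACT}\end{center}

\noindent Deltour proved that a holomorphic coadjoint orbit $G\cdot\Lambda$ is
$K$-equivariantly symplectomorphic to $K\cdot\Lambda\times\p$. We obtain this
from one Moser isotopy through the orbits $G\cdot(\Lambda+cz_0)$, which tend to
the product as $c\to\infty$. We also derive his equations for the projection of
the orbit, for arbitrary real $\Lambda$, directly from a minimum of the norm of
a moment map.

\medskip
\begin{center}\textbf{KEYWORDS}\end{center}

\noindent Holomorphic coadjoint orbit, Moser isotopy, moment polyhedron, well
covering pair.

\end{document}
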